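\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[cm]{fullpage}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gL}{\mathscr{L}}
\newcommand{\gR}{\mathscr{R}}
\newcommand{\gH}{\mathscr{H}}
\newcommand{\gJ}{\mathscr{J}}
\newcommand{\hl}{\operatorname{hl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\setlist{itemsep=0em}

\title{Finitely generated monoids with polynomial congruence growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we extend the polynomial subgroup growth theorem of Lubotzky, Mann, and Segal to all finitely generated monoids. We prove that such a monoid has polynomially many left and right congruences of index at most $n$ if and only if the left and right congruences of its finite quotients are generated by boundedly many pairs. We also prove a structure theorem for these monoids. The profinite completion has finitely many idempotents, its maximal subgroups are completions of finitely generated virtually soluble groups of finite rank, and it is covered by finitely many $\gH$-classes and finitely many translates of monogenic submonoids.
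\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the number of finite index congruences of a finitely generated monoid. The low-index congruence algorithm of Anagnostopoulou-Merkouri, Cirpons, Mitchell, and Tsalakou~\cite{ACMT} lists the left or right congruences of a finitely presented monoid that have at most $n$ classes. Their tables show that, for many familiar monoids, this list becomes unmanageable at very small values of $n$. We characterise the monoids for which its length is polynomial in $n$.

The 1-sided congruences of a group correspond to its subgroups, and for groups the answer is the central theorem of the theory of subgroup growth~\cite{LS}. A group has \defn{finite rank} if its finitely generated subgroups need boundedly many generators. It has \defn{finite upper rank} if the same is true of the subgroups of its finite quotients.

\begin{thm}[Lubotzky, Mann, and Segal~\cite{LMS, MS}]\label{thm-lms}
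For a finitely generated residually finite group, the following are equivalent: it has polynomial subgroup growth; it has finite upper rank; it is virtually soluble of finite rank.
\end{thm}

Much less is known about semigroups. Motivated by Theorem~\ref{thm-lms}, Bailey, Finn-Sell, and Snocken~\cite{BFS} counted the finite index subsemigroups, ideals, and 2-sided congruences of free semigroups. Finite generation of right congruences is studied in~\cite{Miller, MR}, and the heights of 1-sided congruence lattices in~\cite{BEMMR}. We know of no earlier analogue of Theorem~\ref{thm-lms} for monoids.

Let $c_n(M)$ be the number of relations on a monoid $M$ that are left or right congruences of index at most $n$. We say that $M$ has \defn{polynomial congruence growth} if $c_n(M)$ is bounded by a polynomial in $n$. The \defn{upper rank} of $M$ is the least $r\leq\infty$ such that every left congruence and every right congruence of every finite quotient of $M$ is generated, as such, by $r$ pairs. For groups, these are the notions in Theorem~\ref{thm-lms}. Our main result is the following.

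\begin{thm}\label{thm-main}
A finitely generated monoid has polynomial congruence growth if and only if it has finite upper rank.
\end{thm}

Both implications depend on a structure theorem, which takes the place of virtual solubility. A \defn{ray} in a monoid is a sequence $x_0,x_1,\ldots$ of elements in distinct $\gJ$-classes for which there exist $t$ and $t'$ with $x_{i+1}=x_it=t'x_i$ for all $i$.

\begin{thm}\label{thm-structure}
Let $M$ be a finitely generated monoid with polynomial congruence growth or finite upper rank, and let $S$ be its profinite completion. Then the following hold:
\begin{enumerate}[\rm (i)]
\item $S$ has finitely many idempotents;
\item every maximal subgroup of $S$ is the profinite completion of a finitely generated virtually soluble group of finite rank;
\item $S$ is the union of finitely many $\gH$-classes and finitely many rays.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-classes}
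Let $M$ be a finitely generated residually finite monoid.
\begin{enumerate}[\rm (i)]
\item If $M$ is periodic, then it has polynomial congruence growth if and only if it is finite.
\item If $M$ is inverse, then it has polynomial congruence growth if and only if it has finitely many idempotents and its maximal subgroups are virtually soluble of finite rank.
\end{enumerate}
\end{cor}

We use Theorem~\ref{thm-lms}, and do not give a new proof of it. The main difficulty is one of scale. A congruence that needs many generators contains many other congruences, but their indices may be so large that this says nothing about growth. We deal with each source of generators in turn, and reproduce it in an action that is small compared with its number of quotients.

Two limitations should be noted. The conditions in Theorem~\ref{thm-structure} do not by themselves imply polynomial congruence growth. Also, Theorem~\ref{thm-structure} fails if only right congruences are counted, and we do not know whether Theorem~\ref{thm-main} holds in that setting.

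The paper is arranged as follows. Section~\ref{sec-prelims} collects the results that we quote. The three parts of Theorem~\ref{thm-structure} are proved in Sections~\ref{sec-idem}, \ref{sec-groups}, and~\ref{sec-rays}, and the last of these ends with one implication of Theorem~\ref{thm-main}. Section~\ref{sec-soluble} contains a lemma on soluble groups, which is used in Section~\ref{sec-rank} to prove the other implication. In Section~\ref{sec-examples} we prove Corollary~\ref{cor-classes} and give some examples.

\section{Preliminaries}\label{sec-prelims}

In this section we fix notation and state the results used later. Throughout, $M$ is a monoid with finite generating set $A$ and profinite completion $S$. Replacing $M$ by its image in $S$, we suppose that $M\subseteq S$. Logarithms have base $2$. Unless we say otherwise, the word ``bounded'' and the constants in $O(\cdot)$ refer to bounds that depend only on $M$.

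An \defn{act} is a set with a left or right action of $M$; we give the definitions for right acts. The \defn{multiples} of a pair $(\xi,\eta)$ are the pairs $(\xi m,\eta m)$ with $m\in M$. The congruence generated by a set of pairs is the least equivalence containing their multiples. An \defn{antichain} is a set of points none of which is reachable from another. The \defn{annihilator} of $\xi$ is $\{(m,m'):\xi m=\xi m'\}$.

If $Z$ is a subset of an act and no point of $Z$ is reachable from $ZM\setminus Z$, then $Z^0=Z\cup\{0\}$ is an act in which the products leaving $Z$ are set equal to $0$. When there are no such products, we ignore $0$ in deciding whether $Z^0$ is cyclic.

The congruences on a cyclic act with $n$ points pull back to distinct 1-sided congruences of $M$ of index at most $n$. If $M$ has upper rank $r$, then every congruence on a finite cyclic act is generated by $r$ pairs.

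For profinite monoids and Green's relations see~\cite{RS}. Every finite act extends uniquely to a continuous action of $S$, and the finite index 1-sided congruences of $M$ correspond to the open ones of $S$. We write $s^\omega$ for the idempotent limit of $s^{n!}$. The $\gL$-, $\gR$-, and $\gH$-classes of an idempotent $e$ are denoted by $L_e$, $R_e$, and $G_e$. Green's classes of $S$ are closed. The monoid $S$ is \defn{stable}: $\gJ$-related elements that are $\gR$-comparable are $\gR$-related, and dually. Idempotents and subgroups of finite quotients lift to $S$.

We need the following facts about groups.
\begin{enumerate}[(G1)]
\item A primitive permutation group of degree $b$ that does not contain the alternating group has order at most $4^b$~\cite{PS}.
\item A finitely generated virtually soluble group of finite rank is minimax, that is, it has a finite subnormal series with finite, cyclic, or quasicyclic factors. A virtually soluble minimax group is residually finite if and only if it has no quasicyclic subgroup. In that case it is virtually nilpotent-by-abelian, and it has a finite normal series whose factors are finite or torsion-free abelian~\cite[Chapters 5 and 10]{LR}.
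\item A pro-$p$ group $P$ of finite rank is $p$-adic analytic and has the ascending chain condition on closed subgroups~\cite{DDMS}. If $P$ is infinite and $H\leq P$ is closed, then $\log|HP^{p^j}:P^{p^j}|/\log|P:P^{p^j}|$ tends to $\dim H/\dim P$~\cite{BS}.
\end{enumerate}

By \defn{definable} we mean first-order definable in $(\N,+)$. Quantifier elimination for Presburger arithmetic has the following standard consequences; see also~\cite{GS}.
\begin{enumerate}[(P1)]
\item For every formula in one variable and some parameters, there are $c,p\geq1$ such that, for all values of the parameters, the solution set is a union of at most $c$ finite or infinite arithmetic progressions with difference $p$.
\item Every definable function $\N\to\N$ is bounded above by a linear function.
\end{enumerate}

Finally, if the in-degrees or the out-degrees of a loopless digraph with $n$ nodes are at most $d$, then greedy colouring gives an independent set of size at least $n/(2d+1)$.

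\section{Antichains and idempotents}\label{sec-idem}

In this section we prove Theorem~\ref{thm-structure}(i). \emph{In Sections~\ref{sec-idem}--\ref{sec-rays} we suppose that $M$ has polynomial congruence growth or finite upper rank.} This hypothesis is left-right symmetric, and so each result has a dual.

\begin{lemma}\label{lem-antichain}
The following hold:
\begin{enumerate}[\rm (i)]
\item an antichain in a cyclic act with $n$ points has size $w=O(\log 2n)$;
\item if its points have equal annihilators, then $w\log w=O(\log 2n)$;
\item an elementary abelian $2$-section of a subgroup of a finite quotient $Q$ has rank $O(\sqrt{\log 2|Q|})$. If $M$ has upper rank $r$, then every subgroup of $Q$ is generated by $r$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi_1,\ldots,\xi_w$ be the antichain, where $w\geq 2$, and let $Z_i$ be the strongly connected component of $\xi_i$. Consider the congruence that collapses $\bigcup_i\xi_iM$ to a point. Each of its generating sets has an entry in every $Z_i$. Hence upper rank $r$ implies that $w\leq 2r$, which gives (i) and (ii).

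Suppose instead that the growth is polynomial. Collapsing the subacts generated by subsets of the antichain gives at least $2^w-w-1$ congruences, proving (i). For (ii), collapse the subact $\bigcup_i(\xi_iM\setminus Z_i)$. Given a partition of $\{1,\ldots,w\}$, also identify $\xi_im$ with $\xi_jm$ whenever $i$ and $j$ lie in the same part. This gives a different congruence for each of the $2^{\Omega(w\log w)}$ partitions.

For (iii), let $e\in Q$ be an idempotent and let $K\leq G_e$. The sets $xK$, together with $\{0\}$, are the classes of a congruence on the cyclic left act $L_e^0$. Pairs $(x_i,x_ik_i)$ generate this congruence only if the $k_i$ generate $K$. This settles the case of finite upper rank. If the growth is polynomial, then $G_e$ has at most $(2|Q|)^{O(1)}$ subgroups, whereas an elementary abelian $2$-group of rank $d$ has at least $2^{\lfloor d^2/4\rfloor}$.
\end{proof}

\begin{lemma}\label{lem-perm}
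Let $H$ be a permutation group of degree $k$ whose orbits have size at most $w$. Let $r_p$ be the largest rank of an elementary abelian $p$-section of $H$, and let $r=\max_p r_p$. Then $\log|H|=O(rw)$ and $\log|H|\leq 4k+4r_2(\log k)^2$.
\end{lemma}
\begin{proof}
A Sylow $p$-subgroup of $H$ embeds in a direct product of iterated wreath products, each of at most $\log_p w$ cyclic groups of order $p$. It therefore has a normal series with at most $\log_pw$ elementary abelian factors, and so its order $|H|_p$ is at most $w^{r_p}$. The first bound follows because there are $O(w/\log w)$ primes up to $w$.

For the second, we show by induction on $|H|$ that
\[
\log|H|\leq 4(k-o)+4\log k\,\log|H|_2,
\]
where $o$ is the number of orbits. If $H\neq1$, then $H$ acts primitively on a system of $b\geq2$ blocks in some orbit. The kernel $H_0$ has at least $o+b-1$ orbits. If $b\leq7$, or if $H/H_0$ does not contain the alternating group, then $\log|H/H_0|\leq 2b\leq4(b-1)$ by (G1). Otherwise $\log|H/H_0|\leq b\log b\leq4\log b\,\log|H/H_0|_2$. Adding the inequality for $H_0$ completes the induction.
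\end{proof}

The next lemma uses left and right congruences together.

\begin{lemma}\label{lem-test}
Let $Y$ be a finite left act with a fixed point $0$, let $T$ be the induced monoid of transformations, and let $h$ be the largest order of a subgroup of $T$. Suppose that $x_1,\ldots,x_w\in T$ map a common non-empty set $Y_0$ to distinct points $y_1,\ldots,y_w\neq0$, respectively, and map $Y\setminus Y_0$ to $0$. Then $w\log w=O(\log(2|Y|h))$.
\end{lemma}
\begin{proof}
Let $d$ be the largest size of an antichain for the action of $T$ on itself by left or by right multiplication. Then $d=O(\log2|T|)$ by Lemma~\ref{lem-antichain}(i). Elements with equal rank and distinct kernels are $\gL$-incomparable, and so at most $|Y|d$ kernels occur.

If $x$ and $xz$ have the same kernel, then $z$ induces a permutation of its classes, whence $xz^\omega=x$ and $x\,\gR\,xz$. Thus the elements with any one kernel lie in at most $d$ $\gR$-classes. Each $\gR$-class contains at most $d$ $\gH$-classes. Each $\gH$-class has size at most $h$, since its Sch\"utzenberger group is a quotient of a subgroup of $T$. Hence $|T|\leq|Y|d^3h$, and so $\log|T|=O(\log(2|Y|h))$.

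The product $x_is$ determines, and is determined by, the preimage of $Y_0$ under $s$. So the $x_i$ have equal annihilators in the right act $T$. They form an antichain because their images are incomparable. Now apply Lemma~\ref{lem-antichain}(ii).
\end{proof}

\begin{prop}\label{prop-idem}
The monoid $S$ has finitely many idempotents. For every idempotent $e$, the set $L_e$ is open in $Se$ and is a finite union of $\gH$-classes, and $G_e$ is open in $eSe$.
\end{prop}
\begin{proof}
Let $e$ be an idempotent of a finite quotient $Q$, let $Y=(L_e/G_e)^0$, and write $|Y|=w+1$. An element $x\in L_e$ maps $zG_e$ to $xG_e$ if $ez\in G_e$, and to $0$ otherwise. So Lemma~\ref{lem-test} applies. Since $|T|\leq|Y|^{|Y|}$, Lemma~\ref{lem-antichain}(iii) and the second bound of Lemma~\ref{lem-perm} give $\log h=O(w)$. Therefore $w\log w=O(w)$, and $w$ is bounded. By duality, every $\gJ$-class of $Q$ contains boundedly many idempotents.

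An element $q\in Q$ acts on $Y$ as a non-zero map if and only if $e\in QqQ$. Hence the act $Y$ determines the $\gJ$-class of $e$. Since $M$ is finitely generated, it has only finitely many acts of bounded size. So the finite quotients have boundedly many idempotents, and $S$ has finitely many.

Choose a finite quotient $Q_0$ that separates the idempotents of $S$, and now let $e\in S$ be an idempotent. If $x\in Se$, and $yx$ and $e$ have the same image in $Q_0$, then $(eyx)^\omega=e$. So membership of $x$ in $L_e$ depends only on its image in $Q_0$. The remaining claims hold because $G_e=L_e\cap eSe$ and every $\gR$-class meeting $L_e$ contains an idempotent.
\end{proof}

\section{The maximal subgroups}\label{sec-groups}

Theorem~\ref{thm-lms} concerns abstract groups, and $M$ may have no non-trivial subgroups even when $S$ has large ones. In this section we find the required abstract groups. The construction is of Reidemeister--Schreier type; compare~\cite{Ruskuc}.

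\begin{lemma}\label{lem-abstract}
Let $e\in S$ be an idempotent, let $K\leq G_e$ be open, and let $x\in Se$ be such that $\Sigma=\{k\in K:xk=x\}$ is normal in $K$. Suppose that $Z=\{z\in Se:Sz\cap xK\neq\varnothing\}$ is open in $Se$ and that $V=Z/K$ is finite. Then $K/\Sigma$ is the profinite completion of a finitely generated subgroup $\Gamma$. Moreover, there are representatives $z_v\in v$, with $z_K=e$, such that the elements $\alpha(s,v)\in K/\Sigma$ defined by
\[
sz_v\in z_{sv}\,\alpha(s,v)\qquad(s\in S,\ v\in V,\ sv\in V)
\]
lie in $\Gamma$ whenever $s\in M$.
\end{lemma}
\begin{proof}
The $K$-orbits in $Z$ are closed and open in $Se$, and $Se\setminus Z$ is closed under left multiplication. So $V^0$ is a finite continuous act generated by $v_0=K$. Choose words $w_v\in A^*$ with $w_vv_0=v$ and $w_{v_0}$ empty, and put $z_v=w_ve$. The stabiliser in $K$ of any point of $Z$ is contained in $\Sigma$. Hence $\alpha$ is well-defined, and $\alpha(ss',v)=\alpha(s,s'v)\alpha(s',v)$.

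Define a group $\Lambda$ with a generator $[a,v]$ for each $a\in A$ and $v\in V$ with $av\in V$. Extend this notation to words by $[ww',v]=[w,w'v][w',v]$. The relations are $[w_v,v_0]=1$ for all $v$, and $[w,v]=[w',v]$ whenever $w=w'$ in $M$ and $wv\in V$. Then $\alpha$ induces a homomorphism $\Lambda\to K/\Sigma$. Its image $\Gamma$ is dense, because $Me\cap K$ is dense in $K$.

It remains to show that every homomorphism $\psi$ from $\Lambda$ to a finite group $F$ factors continuously through $K/\Sigma$. The rule $m(v,g)=(mv,\psi([m,v])g)$ makes $(V\times F)\cup\{0\}$ a finite act. Its extension to $S$ has the form $s(v,g)=(sv,\beta(s,v)g)$, and $\beta_0=\beta(\cdot,v_0)$ restricts to a continuous homomorphism $K\to F$. We have $\beta_0(zk)=\beta_0(z)\beta_0(k)$ for $z\in Z$ and $k\in K$. Taking $z=x$ shows that $\beta_0(\Sigma)=1$. Since $\beta_0(z_v)=1$, applying $\beta_0$ to the definition of $\alpha(a,v)$ gives $\psi([a,v])=\beta_0(\alpha(a,v))$, as required.
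\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-structure}(ii)]
By Proposition~\ref{prop-idem}, Lemma~\ref{lem-abstract} applies with $x=e$, $K=G_e$, and $Z=L_e$. So $G_e$ is the completion of a finitely generated subgroup $\Gamma$. If $M$ has finite upper rank, then so does $\Gamma$, by Lemma~\ref{lem-antichain}(iii). An open subgroup $K\leq G_e$ of index $n$ is the stabiliser in $G_e$ of a generator of the act $(L_e/K)^0$, which has $O(n)$ points. So if $M$ has polynomial congruence growth, then $\Gamma$ has polynomial subgroup growth. In both cases Theorem~\ref{thm-lms} applies.
\end{proof}

In particular, the subgroups of the finite quotients of $M$ have bounded rank.

\section{Rays}\label{sec-rays}

This section has two subsections. In the first we study a filtration attached to an idempotent. In the second we use it to prove Theorem~\ref{thm-structure}(iii), and to count congruences.

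\subsection{Degrees}

Fix an idempotent $e\in S$, and write $G=G_e$ and $N=eSe\setminus G$. Then $N$ is a closed ideal of $eSe$, possibly empty. We put $N^0=\{e\}$ here. The \defn{degree} of $x\in Se$ is the supremum of those $m$ with $x\in SeN^m$. Left multiplication never lowers the degree, and right multiplication by $G$ preserves it. Let $P_m$ be the set of elements of degree $m$, and let $N_m=P_m\cap eSe$. Thus $N_m=N^m\setminus N^{m+1}$ for $m\geq1$. Degrees in $eS$ are defined dually.

\begin{lemma}\label{lem-degree}
The set $P_m$ is a union of $O(\log(m+2))$ orbits of $G$.
\end{lemma}
\begin{proof}
Finitely many orbits in $P_m$ remain distinct, and keep their degree, in every sufficiently large finite quotient. So it suffices to prove the bound in a finite quotient. Let $w$ be the largest of $|P_0/G|,\ldots,|P_m/G|$, say $w=|P_i/G|$, and let $Y=((P_0\cup\cdots\cup P_i)/G)^0$. An element $x\in P_i$ maps $zG$ to $xG$ if $ez\in G$, and to $0$ otherwise. So Lemma~\ref{lem-test} applies.

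A group of transformations induced on $Y$ acts faithfully on the image of its identity, where it preserves degrees. Its orbits therefore have size at most $w$, and so $\log h=O(w)$ by Lemma~\ref{lem-perm}. As $|Y|\leq(m+1)w+1$, we obtain $w\log w=O(w+\log(m+2))$, and the result follows.
\end{proof}

Consequently $P_0\cup\cdots\cup P_m$ is closed as well as open in $Se$. For every open $K\leq G$ we obtain a finite continuous cyclic left act
\[
Y(m,K)=((P_0\cup\cdots\cup P_m)/K)^0,
\]
with $O(|G:K|(m+1)\log(m+2))$ points.

\begin{lemma}\label{lem-Lclasses}
If $u\in P_m$, then $\Omega=\{g\in G:ug\,\gL\,u\}$ is an open subgroup of $G$. Hence $uG$ meets only finitely many $\gL$-classes.
\end{lemma}
\begin{proof}
The set $\Omega$ is a closed submonoid of $G$, and hence a subgroup. Suppose that it lies in an open subgroup of index $n$, with normal core $K$. Then $\log|G:K|=O(n)$ by Lemma~\ref{lem-perm}. The points $ugK$ of $Y(m,K)$ have equal annihilators, since $G$ acts on the right by automorphisms. By stability, $ug'K$ is reachable from $ugK$ only if $g'\in\Omega Kg$. So these points include an antichain of size $n$. Lemma~\ref{lem-antichain}(ii) gives $n\log n=O(n+\log(m+2))$. Thus $n$ is bounded in terms of $m$, and $\Omega$ is open.
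\end{proof}

\begin{lemma}\label{lem-finite}
The set $N_{m_0}$ is finite for some $m_0\geq1$.
\end{lemma}
\begin{proof}
Suppose not. Each infinite $G$-orbit in $N_{m+1}$ is a left multiple of an infinite orbit in $N_m$. By K\"onig's Lemma, there are $x_m\in N_m$ with $x_{m+1}\in Nx_m$ and $x_mG$ infinite. Their stabilisers $\Sigma_m\leq G$ form an ascending chain. Let $\Sigma$ be the closure of its union.

We claim that $\Sigma$ has infinite index. Since $\gL$-related elements have the same right stabiliser, the normaliser $K$ of $\Sigma_m$ is open by Lemma~\ref{lem-Lclasses}. Lemma~\ref{lem-abstract} applies to $x_m$ and $K$, because $Z\subseteq P_0\cup\cdots\cup P_m$. So the infinite group $K/\Sigma_m$ is the completion of a finitely generated subgroup, which is virtually soluble by Theorem~\ref{thm-lms}. An infinite finitely generated virtually soluble group has a finite index subgroup that maps onto $\Z$. Hence $2^\infty$ divides the supernatural number $|G:\Sigma_m|$.

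Choose an ascending chain of Sylow $2$-subgroups of the groups $\Sigma_m$. It is eventually constant by (G3), and its final term is a Sylow subgroup of $\Sigma$. So $2^\infty$ divides $|G:\Sigma|$, proving the claim.

For every $s$ there are therefore open subgroups $K_0<K_1<\cdots<K_s$ containing $\Sigma$. Given $1\leq m_1<\cdots<m_s\leq m$, define a congruence on $Y(m,K_0)$ whose classes in degree $i$ are the orbits of $K_l$, where $l=|\{j:m_j\leq i\}|$. The restriction to $x_iG$ determines $l$. So we obtain $\binom ms$ distinct congruences on an act with $O_s(m\log m)$ points. Each of them needs a generating pair in each of the degrees $m_1,\ldots,m_s$. As $s$ is arbitrary, $M$ has neither polynomial congruence growth nor finite upper rank, a contradiction.
\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem~\ref{thm-structure}(iii)]
For $x\in S$, choose an idempotent $e$ that is minimal, in the natural order, subject to $x\in SeS$. It suffices to cover the elements $x$ belonging to one idempotent $e$, and we use the notation above.

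In a finite semigroup, every sufficiently long product lies in the ideal generated by the idempotents. No idempotent $f\in N$ has $x\in SfS$. By compactness, there is therefore a largest $m$ for which
\[
x=anb,\qquad a\in Se,\quad n\in N^m,\quad b\in eS.
\]
By maximality, $a$ and $b$ have degree $0$, and $an\in P_m$.

Suppose that $m<2m_0$. By Lemma~\ref{lem-degree} and its dual, $x$ lies in one of finitely many sets $uGb$, where $u\in Se$ and $b\in eS$ have finite degree. By Lemma~\ref{lem-Lclasses} and its dual, such a set meets finitely many $\gL$-classes and finitely many $\gR$-classes. So it is covered by finitely many $\gH$-classes.

Suppose that $m\geq2m_0$. Moving elements of $G$ into $n$, we can take $a$ and $b$ from fixed finite sets. Some open subgroup $K\leq G$ fixes $N_{m_0}$ pointwise, and so fixes $P_j$ pointwise for all $j\geq m_0$. In particular, $|N_j|=O(\log(j+2))$ for $j\geq m_0$.

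Consider the words $n_1\cdots n_q$ over the finite alphabet $N_{m_0}$ whose product has degree $qm_0$, and which are lexicographically least among the words of length $q$ with that product. They form a language $\mathcal F$ closed under taking factors, with at most $q$ words of length $q$ for some $q$. We argue as in Bergman's gap theorem~\cite{Bergman}. By the Morse--Hedlund Theorem~\cite{MH}, a bi-infinite word with at most $q$ factors of length $q$ has a period at most $q$. By compactness, every word in $\mathcal F$ has period $q!$ once a bounded prefix and a bounded suffix are deleted. So $\mathcal F$ is contained in finitely many sets $ut^*v$.

Write $n$ as the product of a word in $\mathcal F$ and an element of some $N_j$ with $m_0\leq j<2m_0$, and absorb the latter into $v$. This places $x$ in one of finitely many sequences $y_i=aut^ivb$. We need only consider the sequences that are used for infinitely many $i$. For these, the maximality of $m$ shows that $aut^i$ has degree exactly $(|u|+i|t|)m_0$ for every $i$.

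Thus $aut,\ldots,aut^\ell$ are distinct points of an act $Y(j,K)$ of size $O(\ell\log\ell)$. By Lemma~\ref{lem-antichain}(i), they are not an antichain when $\ell$ is large. So $zaut^i=aut^{i+p}$ for some $z\in S$, $i$, and $p\geq1$, and hence $zy_i=y_{i+p}$ for all large $i$. Dually, $y_iz'=y_{i+p'}$ for all large $i$, and on taking powers we may suppose that $p=p'$.

Apart from finitely many terms, the sequence is now a union of $p$ sequences of the form $z^jy=yz'^j$. If two terms of such a sequence are $\gJ$-related, then they are $\gH$-related by stability, and the sequence lies in finitely many $\gH$-classes by Green's Lemma. Otherwise it is a ray.
\end{proof}

A ray meets each $\gJ$-class at most once. Hence every $\gJ$-class of $S$ is a finite union of $\gH$-classes. We record a more convenient form of the decomposition.

\begin{lemma}\label{lem-form}
The monoid $S$ is the disjoint union of finitely many rays and finitely many sets $B_l$, each contained in an $\gR$-class, such that:
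\begin{enumerate}[\rm (i)]
\item $B=\bigcup_lB_l$ contains the limit points of the rays, and every point of a ray is isolated in $S$;
\item for all rays $x$ and $y$ and all $s\in S$, the sets $\{(i,j):x_is=y_j\}$ and $\{i:x_is\in B_l\}$ are definable, and $B_ls$ contains only finitely many points of rays.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ and $y$ be any rays, with $x_{i+1}=t'x_i$. Suppose that $x_is=y_j$ and $x_{i+p}s=y_{j+b}$, where $p\geq1$. As rays strictly descend in the $\gJ$-order, $b\geq0$, and every later visit of $(x_ns)_n$ to $y$ has index at least $j$. Multiplying $t'^py_j=y_{j+b}$ on the right gives $t'^py_k=y_{k+b}$ for all $k\geq j$. Hence $\{(i,j):x_is=y_j\}$ is the union of a finite set and finitely many progressions with difference $(p,b)$.

The case $s=1$ shows that, after discarding finitely many terms and splitting into residue classes, we can make the rays disjoint. The limit points of a ray lie in one $\gH$-class. Add these classes to the $\gH$-classes in Theorem~\ref{thm-structure}(iii), and shorten the rays so that they avoid all of these classes. Let $B$ be the complement of the rays, and let the $B_l$ be its intersections with $\gR$-classes. Then $B$ is closed, and (i) follows.

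Since $\gR$ is a left congruence, the set of $i$ for which $t'^ix_0s$ lies in a given $\gR$-class is ultimately periodic. So $\{i:x_is\in B_l\}$ is definable. Finally, $B_ls$ meets only finitely many $\gL$-classes.
\end{proof}

\begin{prop}\label{prop-count}
If $M$ has finite upper rank, then it has polynomial congruence growth.
\end{prop}
\begin{proof}
Let $H$ be the $\gH$-class of $x\in S$, and let $e$ be an idempotent in the minimal ideal of the stabiliser $\{s:xs=x\}$. Suppose that $xs\in H$. Then $xs=xese$, and $x(ese)^\omega\in H$ by Green's Lemma. So the idempotent $(ese)^\omega$ fixes a point of $H$, and hence fixes $x$. By the choice of $e$, it equals $e$, and so $ese\in G_e$. Therefore
\begin{equation}\label{eq-H}
H=xU,\qquad\text{where } U=\{g\in G_e:xg\,\gL\,x\}.
\end{equation}
The subgroup $U$ is open, because the $\gR$-class of $x$ has finitely many $\gH$-classes.

Let $\rho$ be an open right congruence of index at most $n$. Its restriction to $H$ is determined by an open subgroup of index at most $n$ in $U$, and there are polynomially many of these. Its restriction to a ray is determined by two integers that are at most $n$. So there are polynomially many possibilities for its restrictions to the pieces in Theorem~\ref{thm-structure}(iii).

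Work in a finite quotient through which all right congruences of index at most $n$ factor. There the restrictions generate a right congruence $\rho'\subseteq\rho$ of index $O(n)$. If the upper rank is $r$, then $\rho$ is determined by $\rho'$ and $r$ pairs of $\rho'$-classes. This gives a polynomial bound, and left congruences are dual.
\end{proof}

\section{Fixed points in soluble groups of finite rank}\label{sec-soluble}

In this section we show that a certain number of orbits is either bounded, or infinitely often as large as a fixed power of the index. Bounds in this section may depend on $\Gamma$, $C$, and $D$.

\begin{lemma}\label{lem-gap}
Let $\Gamma$ be a finitely generated residually finite virtually soluble group of finite rank, let $G$ be its profinite completion, and let $C\trianglelefteq D\leq\Gamma$. Then one of the following holds:
\begin{enumerate}[\rm (i)]
\item as $K$ ranges over the open subgroups of $G$, the group $D$ has boundedly many orbits on the fixed points of $C$ in $K\backslash G$;
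\item there is $\delta>0$ such that, for every open $O\trianglelefteq G$, there are open subgroups $K$ of arbitrarily large index with
\[
C\leq K\leq CO,\qquad D\leq N_G(K),\qquad |N_G(K):KD|\geq|G:K|^\delta.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma=\Gamma_0\geq\cdots\geq\Gamma_n=1$ be a normal series with finite or torsion-free abelian factors. For each infinite factor, consider the $D$-module $W_i=\Gamma_i/\Gamma_{i+1}(D\cap\Gamma_i)$.

\textbf{Case 1: no $W_i\otimes\Q$ has a trivial composition factor as a $C$-module.}
The augmentation ideal of $\Q C$ then has the same image as $\Q C$ in the endomorphism algebra of $W_i\otimes\Q$. So some element of $\Z C$ with non-zero augmentation maps $W_i$ into its torsion subgroup. As $W_i$ is minimax, this torsion subgroup is the sum of a finite group and a divisible group. A multiple of the element, with augmentation $a\neq0$, therefore annihilates every finite quotient of the $C$-module $W_i$. The fixed points of $C$ in such a quotient form an abelian group of bounded rank and exponent dividing $a$. So there are boundedly many of them.

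Let $K\leq\Gamma$ have finite index, and consider the map $K\Gamma_{i+1}\backslash\Gamma\to K\Gamma_i\backslash\Gamma$. If $\Gamma_i/\Gamma_{i+1}$ is finite, then the fibres have bounded size. Otherwise, a fibre containing a fixed point of $C$ can be identified with a finite $C$-module $\Gamma_i/J$, where $J\geq\Gamma_{i+1}$ is the stabiliser of that point in $\Gamma_i$. The orbits of $D\cap\Gamma_i$ on the fixed points in this fibre inject into the fixed points in $\Gamma_i/J(D\cap\Gamma_i)$. So each step down the series multiplies the number of $D$-orbits of fixed points by at most a constant. This proves (i).

\textbf{Case 2: some $W_i\otimes\Q$ has a trivial composition factor as a $C$-module.}
By Clifford's Theorem, $C$ acts trivially on some composition factor of this $D$-module. So there are $D$-invariant subgroups
\[
\Gamma_{i+1}(D\cap\Gamma_i)\leq U<U'\leq\Gamma_i
\]
with $U'/U$ torsion-free and $[U',C]\leq U$. Then $CU\trianglelefteq DU'$ and $\hl(DU)<\hl(DU')$, where $\hl$ denotes Hirsch length.

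Choose a prime $p$ such that $\Gamma$ has no quasicyclic $p$-section. By (G2), there are closed normal subgroups $F\leq G_0$ of $G$ with $G_0$ open, $F$ pronilpotent, and $G_0/F$ abelian. We may shrink $G_0$ so that it centralises the Frattini quotient of the Sylow $p$-subgroup of $F$. Then $G_0$ is pronilpotent modulo the $p'$-part of $F$. Hence $G$ has a closed normal pro-$p'$ subgroup $E\leq G_0$ such that $P=G_0/E$ is a pro-$p$ group.

We claim that the closure in $G/E$ of any $L\leq\Gamma$ has dimension $\hl(L)$. The dimension is at most $\hl(L)$, since only the infinite cyclic factors of a series for $L$ can contribute, and each contributes at most $1$. Conversely, let $\Gamma_k/\Gamma_{k+1}$ be torsion-free of rank $d$. The groups $\Gamma/\Gamma_{k+1}\Gamma_k^{p^j}$ are residually finite by (G2). So $\overline{\Gamma_k}/\overline{\Gamma_{k+1}}$ maps onto the pro-$p$ completion of $\Gamma_k/\Gamma_{k+1}$. By the choice of $p$, this completion is $\Z_p^d$, and a subgroup of $\Gamma_k/\Gamma_{k+1}$ of rank $d'$ has closure of dimension $d'$ in it. Applying this to the images of the groups $L\cap\Gamma_k$, and summing over $k$, proves the claim.

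Let $O_j$ be the preimage of $P^{p^j}$, and put $K_j=CUO_j$ and $H_j=DU'O_j$. Then $K_j\trianglelefteq H_j$ and $K_jD=DUO_j$. By the claim and (G3), there is $\delta>0$ with $|H_j:K_jD|\geq|G:O_j|^{2\delta}$ for all large $j$. Given $O$, the subgroup $K=K_j\cap CO$ is normalised by $H_j\cap DO$. Hence
\[
|N_G(K):KD|\geq|H_j:K_jD|/|G:O|\qquad\text{and}\qquad|G:K|\leq|G:O_j|\,|G:O|.
\]
Letting $j\to\infty$ gives (ii).
\end{proof}

\section{From polynomial growth to finite upper rank}\label{sec-rank}

In this section we suppose that $M$ has polynomial congruence growth. We say that a set $\Pi\subseteq S\times S$ \defn{implies} a pair if every open right congruence containing $\Pi$ contains that pair. We will show that every open right congruence $\rho$ is implied by a bounded subset of $\rho$. Together with its dual, this shows that $M$ has finite upper rank.

We begin with the action on a regular $\gR$-class. We then treat, in turn, the components of $S/\rho$ that meet the image of $B$ and those that do not.

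\subsection{Twins}

Let $f\in S$ be an idempotent and let $G=G_f$. For an open subgroup $K\leq G$, let $X_K=(K\backslash R_f)^0$. This is a cyclic right act with $O(|G:K|)$ points. Let $\kappa$ be the congruence on $X_K$ that relates $z$ and $z'$ if $zs=z's$ for all $s\in Sf$. A \defn{twin pair} is a pair of distinct $\kappa$-related points. Congruences on actions on $\gR$-classes are also central to~\cite{BEMMR}.

\begin{prop}\label{prop-twins}
The number of congruences on $X_K$ contained in $\kappa$ is bounded independently of $K$. In particular, each of them is generated by boundedly many pairs.
\end{prop}
\begin{proof}
By the dual of Lemma~\ref{lem-abstract}, we can write $R_f=G\times V$, with $V$ finite and $(g,v)s=(g\alpha(v,s),vs)$. Here $\alpha(v,m)\in\Gamma$ for $m\in M$, and $G$ is the completion of $\Gamma$. The set $\{0\}$ is a $\kappa$-class, and the entries of a twin pair have distinct $V$-coordinates. So each $\kappa$-class has at most $|V|$ points.

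A \defn{type} is a pair $(v,v')$ of distinct points of $V$ with $vs=v's$ in $V^0$ for all $s\in Sf$. The coordinates of a twin pair form a type. Every multiple of a type is a type or has equal entries.

Fix a type $\theta=(v,v')$. The set $T=\{s\in S:vs=v's\neq0\}$ is open and non-empty. For $s\in T$, put $c(s)=\alpha(v,s)\alpha(v',s)^{-1}$. Then $((Kg,v),(Kg',v'))$ is a twin pair if and only if $Kg'=Kgc(s)$ for all $s\in T$. Define
\[
C=\Gamma\cap\overline{\langle c(m)c(m')^{-1}:m,m'\in T\cap M\rangle},\qquad
D=\langle C,\ \alpha(v,m):m\in M,\ \theta m=\theta\rangle.
\]
If $\theta m=\theta$, then $c(ms)=\alpha(v,m)c(s)\alpha(v',m)^{-1}$. So $\alpha(v,m)$ conjugates $\overline C$ into itself, and hence onto itself. Thus $C\trianglelefteq D$. The twin pairs of type $\theta$ correspond to the fixed points of $C$ in $K\backslash G$. One of them is a multiple of another if and only if they lie in the same $D$-orbit.

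Let $\Theta$ be a set of types that contains every type which is a multiple of one of its members. We prove, by induction on $|\Theta|$, that the sets of twin pairs with types in $\Theta$ generate boundedly many congruences. The case in which $\Theta$ consists of all types is the proposition.

Let $\Theta_1$ be a strongly connected component of $\Theta$ that is not reachable from $\Theta'=\Theta\setminus\Theta_1$, and fix $\theta\in\Theta_1$. A word that fixes a type permutes the finitely many twin pairs of that type. So every twin pair with type in $\Theta_1$ generates the same congruence as some twin pair of type $\theta$. For a twin pair $\pi$ of type $\theta$, let $\sigma(\pi)$ be the congruence generated by those multiples of $\pi$ whose types lie in $\Theta'$.

If Lemma~\ref{lem-gap}(i) holds for $C$ and $D$, then the pairs of type $\theta$ generate boundedly many principal congruences, and the inductive step follows. It also follows if $\pi\in\sigma(\pi)$ for all $K$ and $\pi$. So suppose that Lemma~\ref{lem-gap}(ii) holds, and that $\pi_0\notin\sigma(\pi_0)$ for some twin pair $\pi_0$ in $X_{K_0}$, with first entry $(K_0g,v)$. We derive a contradiction.

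Choose an open normal subgroup $O$ of $G$ inside $K_0$, so that $CO\leq g^{-1}K_0g$. Take $K$ as in Lemma~\ref{lem-gap}(ii), and let $\pi$ be the twin pair of type $\theta$ with first entry $(K,v)$. The homomorphism $X_K\to X_{K_0}$ given by $(Kh,u)\mapsto(K_0gh,u)$ maps $\pi$ to $\pi_0$, and so $\pi\notin\sigma(\pi)$. The group $N_G(K)$ acts on the left of $X_K$ by automorphisms. Hence $n\pi\notin\sigma(n\pi)$ for every $n\in N_G(K)$.

The pairs $n\pi$ represent $|N_G(K):KD|$ orbits of $D$. By induction, $\sigma(n\pi)$ takes boundedly many values. So there is a set $\Pi$ of $\Omega(|G:K|^\delta)$ such pairs, in distinct $D$-orbits, with a common value $\sigma$.

Draw an edge from one member of $\Pi$ to another if the first has a multiple, with type in $\Theta_1$, inside the $\kappa$-class of the second. A pair with type in $\Theta_1$ is a multiple of at most one member of $\Pi$, since it has a further multiple of type $\theta$. So the in-degrees are at most $|V|^2$, and there is an independent set $\Pi'$ of size $\Omega(|G:K|^\delta)$.

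For $I\subseteq\Pi'$, consider the congruence generated by $\sigma$ and $I$. It agrees with $\sigma$ on the $\kappa$-class of each member of $\Pi'\setminus I$, and so it contains no such member. Hence $X_K$ has $2^{\Omega(|G:K|^\delta)}$ congruences, contradicting polynomial growth.
\end{proof}

\subsection{Anchored elements}

Fix the decomposition in Lemma~\ref{lem-form}, and let $\beta$ be the number of rays. Let $\rho$ be an open right congruence on $S$. A strongly connected component of $S/\rho$ is \defn{anchored} if it contains the class of an element of $B$, and \defn{free} otherwise. We use the same terms for the elements of $S$ that map into the component. There are boundedly many anchored components, since an $\gR$-class maps into a single component.

Let $Z$ be any component, let $\xi\in Z$, and let $f$ be an idempotent in the minimal ideal of the stabiliser of $\xi$ in $S$. For $r\in fS$ we have
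\begin{equation}\label{eq-component}
\xi r\in Z\quad\text{if and only if}\quad r\in R_f.
\end{equation}
Indeed, if $\xi rs=\xi$, then $rsf$ lies in the maximal subgroup at $f$ of the stabiliser, and so $r\in R_f$. The converse is clear. In particular $Z=\xi R_f$.

\begin{lemma}\label{lem-anchored}
The pairs of anchored elements in $\rho$ are implied by a bounded subset of $\rho$.
\end{lemma}
\begin{proof}
Let $Z$ be an anchored component, with $\xi$ and $f$ as above. Choose $x=xf$ in the class $\xi$, and let $K$ be the stabiliser of $\xi$ in $G_f$. By~\eqref{eq-component}, the map $Kr\mapsto\xi r$ is a homomorphism $X_K\to Z^0$. Its kernel $\tau$ is trivial on $K\backslash G_f\cup\{0\}$, which contains $X_KSf$. So $\tau\subseteq\kappa$.

Take the pairs $(x,xk)$, for $k$ in a bounded set of topological generators of $K$. Also take the pairs $(xr,xr')$, for $(Kr,Kr')$ in a bounded generating set of $\tau$, which exists by Proposition~\ref{prop-twins}. Together these imply every pair of $\rho$ within $xR_f$.

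For every $B_l$ that maps into $Z$, choose a point $y\in B_l$. For every ray that meets the preimage of $Z$, choose its first point $y$ there. In each case add one pair $(y,xr)\in\rho$ with $r\in R_f$. Any element mapping into $Z$ has the form $ys$ for one of these points $y$. The pair $(ys,xrs)$ is implied, and $rs\in R_f$ by~\eqref{eq-component}. So every pair of $\rho$ lying over $Z$ is implied.
\end{proof}

\subsection{Free elements}

Free elements lie on rays, and we use two observations about them.
\begin{enumerate}[(F1)]
\item Distinct free points of one ray are not $\rho$-related. Otherwise they would be related to a limit point of the ray, which lies in $B$.
\item A free component has at most $\beta$ points. Indeed, it is the image of a set $xR_f$, which lies in one $\gR$-class and avoids $B$.
\end{enumerate}

\begin{lemma}\label{lem-free}
The pairs of free elements in $\rho$ are implied by a bounded subset of $\rho$.
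\end{lemma}
\begin{proof}
Classify the free elements $z$ by the anchored components that are reachable from $z/\rho$, and by those from which $z/\rho$ is reachable. There are boundedly many classes, and each is a union of $\rho$-classes. So it suffices to treat one class $W$. If $z$ and $zss'$ lie in $W$, then so does $zs$. Hence $W$ meets each ray in an interval, which is finite by (F1), and $W^0$ is an act. In this proof, a \defn{$\rho$-pair} is a member of $\rho\cap(W\times W)$ with distinct entries.

\textbf{Parallel rays.} Call two rays $x$ and $y$ \defn{parallel} if $x_is=x_{i+a}$ and $y_js=y_{j+b}$ for some $s\in S$, some $i$ and $j$, and some $a,b\geq1$. We fix these data independently of $\rho$. By left multiplication, the equations also hold for all larger indices.

By (F1), boundedly many $\rho$-pairs on $(x,y)$ have first index less than $i$ or second index less than $j$. Sort the others by their first index modulo $a$. In each residue class, again by (F1), they are exactly the multiples of the earliest one, by powers of $s$, that lie in $W\times W$. So the $\rho$-pairs on parallel rays are implied by boundedly many pairs. They are also defined by a formula that depends on $\rho$ and $W$ only through integer parameters.

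We claim the following.
\begin{enumerate}[$(*)$]
\item If a $\rho$-pair $\pi'$ is a multiple of a $\rho$-pair $\pi$, then it is a multiple, by a word of length at most $\beta^2$, either of $\pi$ or of a $\rho$-pair on parallel rays.
\end{enumerate}
To see this, follow a shortest word from $\pi$ to $\pi'$. The pairs visited are distinct $\rho$-pairs. Suppose that two of them lie on the same ordered pair of rays. Neither index can decrease from the first to the second, so both increase by (F1), and the rays are parallel. Hence at most $\beta^2$ steps follow the last visit to parallel rays, or follow $\pi$ if there is no such visit. This proves $(*)$.

\textbf{The remaining pairs.} Fix any rays $x$ and $y$ that carry a $\rho$-pair, and let $(x_{i_1},y_{j_1})$ be the one with $i_1$ least. Let $\varepsilon$ be the congruence on $W^0$ generated by this pair and the $\rho$-pairs on parallel rays. On $W$ it is contained in $\rho$, and so its classes have size at most $\beta$. By this and $(*)$, it is defined by a fixed formula with integer parameters. It suffices to show that boundedly many $\rho$-pairs on $(x,y)$ lie outside $\varepsilon$.

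Call a pair $\pi\in(W\times W)\setminus\varepsilon$ \defn{brief} if the union of $\varepsilon$ with the multiples of $\pi$ by words of length at most $\beta^2$ is closed under multiplication by $A$ in $W^0\times W^0$. By $(*)$, every $\rho$-pair outside $\varepsilon$ is brief. Also, if $(x_i,y_j)$ is a $\rho$-pair with $j<j_1$, then $x_{i_1},\ldots,x_i$ map into one component. By (F1) and (F2), there are fewer than $\beta$ such pairs.

The $\rho$-pairs outside $\varepsilon$ may be very sparse in $W$. To obtain a small act, we keep the properties just established and forget $\rho$. An \defn{$(n,\ell)$-configuration} consists of $W$, $U$, $\varepsilon$, $i_1$, and $j_1$ such that:
\begin{enumerate}[(a)]
\item $W$ consists of one interval of each ray, with all indices at most $n$; $U$ is a union of some of the $B_l$ and of final segments of rays; and $U\cap W=\varnothing$, $UA\subseteq U$, and $WA\subseteq U\cup W$;
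\item $\varepsilon$ is given by the fixed formula above for some values of the parameters; it is a congruence on $W^0$ having $\{0\}$ as a class; it relates no two distinct points of one ray; and it relates the points $x_{i_1},y_{j_1}\in W$;
\item the set of $i\geq i_1$ for which $(x_i,y_j)$ is brief for some $j\geq j_1$ contains an arithmetic progression with $\ell$ terms and difference $p$.
\end{enumerate}
Here $p$ is obtained by applying (P1) to the formula that defines the set in (c). Condition (a) ensures that $W^0$ is an act of $M$. By Lemma~\ref{lem-form}(ii), the existence of an $(n,\ell)$-configuration is a definable property of $(n,\ell)$.

Suppose that the number of $\rho$-pairs on $(x,y)$ outside $\varepsilon$ is unbounded as $\rho$ and $W$ vary. Taking $U=WS\setminus W$ and using (P1), we obtain configurations for every $\ell$. By (P2), applied to the least possible $n$, there are $(n,\ell)$-configurations with $n=O(\ell)$.

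Take such a configuration, and let $X$ be the subact of $W^0/\varepsilon$ generated by the class of $x_{i_1}$. It has $O(\ell)$ points. Points of rays are isolated, so $x_i\in x_{i_1}M$ for $i\geq i_1$, and $y_j\in y_{j_1}M$ for $j\geq j_1$. Thus $X$ contains the images of $\ell$ brief pairs with distinct first entries. Each of these pairs has boundedly many multiples with distinct entries in $X$.

Draw an edge from one of these pairs to another if such a multiple of the first involves the first entry of the second. The out-degrees are bounded, and so there is an independent set $\Pi$ of size $\Omega(\ell)$. In the congruence generated by $I\subseteq\Pi$, the first entry of each pair in $\Pi\setminus I$ forms a class by itself. So the cyclic act $X$ has $2^{\Omega(\ell)}$ congruences, contradicting polynomial growth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
One implication is Proposition~\ref{prop-count}. For the other, pull a right congruence of a finite quotient back to $S$. By Lemmas~\ref{lem-anchored} and~\ref{lem-free}, the pullback is implied by a bounded subset. The image of this subset generates the original congruence. Left congruences are dual.
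\end{proof}

\section{Applications and examples}\label{sec-examples}

In this section we deduce Corollary~\ref{cor-classes}, and illustrate the scope of the two main theorems.

\begin{proof}[Proof of Corollary~\ref{cor-classes}]
\textbf{(i).} Let $M$ be periodic with polynomial congruence growth, and let $e\in S$ be an idempotent. If $m\in M$ and $me\in G_e$, then $(me)^n=m^ne$. So $Me\cap G_e$ is a periodic subgroup of the group $\Gamma$ of Lemma~\ref{lem-abstract}, and is finite by (G2). It is dense in $G_e$, and so $G_e$ is finite. By~\eqref{eq-H}, every $\gH$-class of $S$ is finite.

If $x$ is a ray as in Lemma~\ref{lem-form}, then $x_1=x_0m$ for some $m\in M$, because $x_1$ is isolated. Then $x_i=x_0m^i$ for all $i$, contradicting periodicity. Hence $S$ is finite. The converse is clear.

\textbf{(ii).} If the growth is polynomial, then $M\subseteq S$ has finitely many idempotents. So, within $M$, each $L_e/G_e$ is finite, and $G_e$ is finitely generated by Schreier's Lemma for monoids~\cite{Ruskuc}. The acts $(L_e/K)^0$ show that $G_e$ has polynomial subgroup growth, and Theorem~\ref{thm-lms} applies.

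Conversely, every finite quotient $Q$ is an inverse monoid with boundedly many idempotents. The maximal subgroup at an idempotent of $Q$ is the image of the maximal subgroup at the least idempotent of $M$ mapping to it. So it has bounded rank. The proof of Lemma~\ref{lem-anchored} now applies to $Q$, with $B=Q$. In this case $\kappa$ is trivial, because $Q$ acts on each $\gR$-class by partial injections. Hence $M$ has finite upper rank, and Theorem~\ref{thm-main} applies.
\end{proof}

\begin{ex}
Let $E$ be $(\N,+)$ or a finitely generated group of finite upper rank, and let $F$ be any finite monoid. A 1-sided congruence of $E\times F$ is generated by its restrictions to the sets $E\times\{u\}$, together with at most one pair joining each two of these sets. So $E\times F$ has finite upper rank and polynomial congruence growth.

On the other hand, neither $\N^2$ nor $\N\times\Z$ has polynomial congruence growth, by Lemmas~\ref{lem-degree} and~\ref{lem-finite}, respectively. Both are submonoids of $\Z^2$, which does.
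\end{ex}

\begin{ex}
Let $R=\{a,b\}$ be a right zero semigroup, and let $M$ be $\Z\times R$ with an identity adjoined. Its completion is $(\widehat{\Z}\times R)\cup\{1\}$, which satisfies (i)--(iii) of Theorem~\ref{thm-structure}. Reduce modulo $n$, and identify $(i,a)$ with $(i,b)$ for each $i$ in an arbitrary subset of $\Z/n\Z$. This gives $2^n$ right congruences of index at most $2n+1$. So the conditions in Theorem~\ref{thm-structure} are not sufficient for polynomial congruence growth.
\end{ex}

\begin{ex}
Let $M$ consist of the translations of $\Z$ and the constant maps on $\Z$, composed from left to right. Right multiplication by the translations has two orbits on $M$. So a right congruence is determined by two subgroups of $\Z$ and at most one further pair, and there are polynomially many right congruences of index at most $n$. But $M$ is finitely generated and residually finite, and has infinitely many idempotents. Hence Theorem~\ref{thm-structure} requires a hypothesis on both left and right congruences.
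\end{ex}

\end{document}
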